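\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\mA}{\boldsymbol{A}}
\newcommand{\mB}{\boldsymbol{B}}
\newcommand{\mC}{\boldsymbol{C}}
\newcommand{\mG}{\boldsymbol{G}}
\newcommand{\mH}{\boldsymbol{H}}
\newcommand{\mI}{\boldsymbol{I}}
\newcommand{\mX}{\boldsymbol{X}}
\newcommand{\mY}{\boldsymbol{Y}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\nnz}{\mathrm{nnz}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ke}{K_{\mathrm{eig}}}
\newcommand{\Kr}{K_{\mathrm{reg}}}
\newcommand{\Round}{\texttt{Round}}

\title{Numerical Sparsity via Randomized Rounding:\\
Simpler Proofs for Eigenvector Computation and Regression}
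\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short, self-contained proof of the running times of
Gupta and Sidford for numerically sparse matrices. Let
$\mA\in\R^{n\times d}$ have stable rank $r$ and rows satisfying
$\norm{a}_1^2\le s\norm{a}_2^2$.

For top eigenvector computation the running time is
$\tilde O(\nnz(\mA)+r(s+\sqrt{rs})/\gap^2)$. For regression it is
$\tilde O(\nnz(\mA)+\kappa^{3/2}\sqrt s)$, where
$\kappa=\norm{\mA}_F^2/\lambda_{\min}(\mA^\top\mA)$. Both come from one linear
system solver, whose only use of numerical sparsity is to round the small
entries of a row at random.

We recover the non-uniform and accelerated bounds as well, with the same
logarithmic factors and without the hypothesis $\kappa\le d^2$. The original
proof imports an acceleration theorem and a shift-and-invert theorem. We replace
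each by a direct argument of about half a page.
\end{abstract}

\section{Introduction}

Regression and top eigenvector computation are basic tasks in data analysis, and
both can be solved by stochastic methods that read one row of the data matrix per
step. When most of a row's mass lies in a few coordinates, reading all of it
seems wasteful. Gupta and Sidford \cite{GS} confirmed this by proving running
times governed by the \emph{numerical sparsity} $\norm{a}_1^2/\norm{a}_2^2$ of
the rows.

Their proof estimates the two factors of $a(a^\top x)$ in different ways. The
vector $a$ is estimated by $\ell_1$ sampling. The scalar $a^\top x$ is computed
exactly on the largest coordinates and by $\ell_2$ sampling on the others, whose
mass is bounded by a separate lemma. The resulting estimator is analyzed once for
each problem and then passed to the frameworks of \cite{Garber} and
\cite{Frostig}.

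In this paper, we show that one classical rounding rule serves for both factors,
and that both variance bounds follow from the variance of a single coin flip. We
then derive all four running time theorems of \cite{GS} without quoting any
convergence theorem.

\subsection{The Problems}

Let $\mA\in\R^{n\times d}$ have rows $a_1,\dots,a_n$ and $\nnz$ non-zero entries.
We discard zero rows and columns, so that $n,d\le\nnz$, and assume $d\ge2$. Let
$\mG=\mA^\top\mA$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_d=\mu$. Write
\[
\gap=\frac{\lambda_1-\lambda_2}{\lambda_1},\qquad
\sr=\frac{\norm{\mA}_F^2}{\lambda_1},\qquad
\kappa=\frac{\norm{\mA}_F^2}{\mu},\qquad
s_i=\frac{\norm{a_i}_1^2}{\norm{a_i}_2^2},
\]
and $\norm{x}_{\mB}^2=x^\top\mB x$. Throughout, $0<\epsilon\le1/2$.

\begin{definition}[Top Eigenvector Problem]
Assuming $\gap>0$, find a unit vector $v$ with
$v^\top\mG v\ge(1-\epsilon)\lambda_1$.
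\end{definition}

\begin{definition}[Regression Problem]
Assuming $\mu>0$, and given $b\in\R^n$ and $x_0\in\R^d$, find $x$ with
$\norm{x-x^*}_{\mG}\le\epsilon\norm{x_0-x^*}_{\mG}$, where $x^*$ minimizes
$\norm{\mA x-b}_2$.
\end{definition}

As in \cite{GS}, the algorithms receive rough spectral estimates. For regression
this is a number $\nu\le\mu$ with $\nu=\Omega(\mu)$. For the eigenvector problem
it is a pair $\lambda,\nu$ with
\begin{equation}\label{eq:shift}
\nu\le\lambda-\lambda_1\le\gap\cdot\lambda_1/3
\qquad\text{and}\qquad \nu=\Omega(\gap\cdot\lambda_1).
\end{equation}
This range includes the shifts used in \cite{GS}, who refer to
\cite[Section 6]{Garber} for computing one with polylogarithmic overhead.
Appendix~\ref{app:shift} proves that step too.

\subsection{Our Results}

The running times below are those stated in \cite{GS}. Our contribution is their
proof.

\subsubsection{Top Eigenvector Computation}
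Theorems~\ref{thm:eig} and~\ref{thm:acceig} give the unaccelerated and
accelerated times
\[
\tilde O\Big(\nnz+\frac{\Ke}{\gap^2}\Big)
\quad\text{and}\quad
\tilde O\Big(\nnz+\frac{\nnz^{3/4}\Ke^{1/4}}{\sqrt{\gap}}\Big),
\qquad
\Ke=\sum_i\frac{\norm{a_i}_2^2}{\lambda_1}(\sqrt{s_i}+\sqrt{\sr})\sqrt{s_i}.
\]
If all $s_i\le s$, then $\Ke\le\sr\,(s+\sqrt{\sr\cdot s})$. We do not discuss the
gap-free variants, which \cite{GS} mention without proof.

\subsubsection{Regression}
Theorems~\ref{thm:reg} and~\ref{thm:accreg} give the times
\[
\tilde O(\nnz+\Kr)
\quad\text{and}\quad
\tilde O\big(\nnz+\nnz^{2/3}\Kr^{1/3}\big),
\qquad
\Kr=\sqrt\kappa\sum_i\frac{\norm{a_i}_2^2}{\mu}\sqrt{s_i}.
\]
If all $s_i\le s$, then $\Kr\le\kappa^{3/2}\sqrt s$. We do not need the
assumption $\kappa\le d^2$ made in \cite{GS}.

The accelerated bound passes through a regularized matrix $\mG+\gamma\mI$. The
proof in \cite{GS} assumes that the regularizer does not dominate the Frobenius
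norm, which in our normalization reads $d\gamma\le\norm{\mA}_F^2$. This can fail:
for $\mA=\mI$ the required value is $\gamma=d^{1/3}$. Our main argument covers
the range in which that assumption holds. Appendix~\ref{app:ridge} covers the
rest, so the theorem is true as stated.

\subsection{Overview of Our Approach}

Fix a threshold $\tau$. Leave the entries of $a$ above the threshold alone, and
round each other entry to $0$ or $\pm\tau$ without bias. On average at most
$\norm{a}_1/\tau$ entries survive. The variance of entry $j$ is at most
$\tau^2$, which controls inner products. It is also at most $\tau|a_j|$, which
controls the norm. Two independent roundings of a random row therefore give a
sparse estimate of $\mG$ with small second moment.

Both problems reduce to linear systems in $\lambda\mI\pm\mG$, and we treat the
two signs together. To accelerate, we use a momentum iteration that is a
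contraction in a fixed norm, so inexact solves are handled by the triangle
inequality. To compute the eigenvector, we run inverse iteration without
normalizing. The unwanted part of the iterate then halves in expectation at each
step, and the changes in the wanted part form a geometric series.
Table~\ref{tab:compare} compares the two proofs.

\begin{table}[h]
\centering\small
\caption{Ingredients of the two proofs.}\label{tab:compare}
\smallskip
\begin{tabular}{|l|p{5.8cm}|p{4.9cm}|}
\hline
\textbf{Step} & \textbf{Gupta and Sidford \cite{GS}} & \textbf{This paper}\\
\hline
Sampling within a row & Two samplers, selection of the top coordinates, a tail
lemma and three moment lemmas & One coin per entry (Lemma~\ref{lem:round})\\
\hline
Linear systems & One analysis for each problem & Theorem~\ref{thm:solver}\\
\hline
Acceleration & Quoted from \cite{Frostig} & One contraction
(Lemma~\ref{lem:acc})\\
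\hline
Shift and invert & Quoted from \cite{Garber} & Two linear recurrences
(Lemma~\ref{lem:inv})\\
\hline
\end{tabular}
\end{table}

\subsection{Previous Results}

\subsubsection{Regression and Eigenvector Algorithms}
The closest work is \cite{GS}. From it we keep the plan of subsampling rows
inside SVRG, the distribution over rows, and the implicit storage of iterates.
Lemma~\ref{lem:svrg} is the quadratic case of the standard SVRG analysis
\cite{JZ,Garber}.

Acceleration through regularized subproblems is due to \cite{Frostig,Lin}. Our
proof of Lemma~\ref{lem:acc} uses the implicit Euler scheme for the heavy-ball
equation, which is known to accelerate \cite{Shi,Attouch}. In
Lemma~\ref{lem:inv}, the choice of norm, the warm start and the two levels of
accuracy come from \cite{Garber}. Their potential is a ratio, which has to be
protected against bad solves. We bound its numerator and denominator separately.

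\subsubsection{Sparsity Structure}
Carmon, Jin, Sidford and Tian \cite{CJST} and Braverman, Krauthgamer, Krishnan
and Sapir \cite{BKKS} later gave regression algorithms that are faster in some
regimes. They use primal-dual coordinate methods and matrix concentration,
respectively. Their bounds also depend on the numerical sparsity of the columns,
so they do not imply the bounds above.

\subsubsection{Entrywise Sparsification}
The rounding rule is that of Arora, Hazan and Kale \cite{AHK}, who apply it once
to a whole matrix. Used in that way, as a preconditioner, it was considered in
\cite{GS} and gave a weaker running time. We apply it afresh to each sampled row,
with a threshold proportional to the row's norm. Similar rules are used to
compress gradients \cite{QSGD,Wangni}. Multiplying two independent roundings to
avoid bias is the ``double sampling'' of Zhang et al.\ \cite{ZipML}.

\section{Sampling Techniques}

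We fix notation and then state the two sampling lemmas. Their proofs are in
Appendix~\ref{app:sampling}.

\subsection{Notation}
Put
\[
F=\norm{\mA}_F,\qquad W=\sum_i\norm{a_i}_1\norm{a_i}_2,\qquad
S=\sum_i\norm{a_i}_1^2 .
\]
Then $F^2\le W\le\sqrt d\,F^2$ and $S\le\sqrt d\,W$, and
\[
\Ke=S/\lambda_1+FW/\lambda_1^{3/2},\qquad \Kr=FW/\mu^{3/2}.
\]
Running times are expected times. Real arithmetic, including roots, logarithms
and integer parts, has unit cost, as do uniform and Gaussian samples.

\subsection{Sampling Lemmas}

\begin{center}
\fbox{\parbox{0.9\textwidth}{$\Round(a,\tau)$: keep each entry with
$|a_j|\ge\tau$. Independently replace each other entry by
$\tau\,\mathrm{sign}(a_j)$ with probability $|a_j|/\tau$, and by $0$ otherwise.}}
\end{center}

\begin{lemma}[Rounding a Row]\label{lem:round}
The vector $u=\Round(a,\tau)$ has mean $a$ and diagonal covariance, with
$\mathrm{Var}(u_j)\le\min\{\tau^2,\tau|a_j|\}$. In particular, for every $x$,
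\[
\E\norm{u}_2^2\le\norm{a}_2^2+\tau\norm{a}_1
\qquad\text{and}\qquad
\E(u^\top x)^2\le(a^\top x)^2+\tau^2\norm{x}_2^2 .
\]
The non-zero entries of $m$ independent copies can be listed in time
$O(\nnz(a)+m+m\norm{a}_1/\tau)$.
\end{lemma}

Given a parameter $\theta>0$, set
\[
\tau_i=\sqrt\theta\,\norm{a_i}_2/F,\qquad
M_i=\norm{a_i}_2^2+\tau_i\norm{a_i}_1,\qquad M=\sum_iM_i .
\]
Choose $i$ with probability $M_i/M$, draw independent copies $u,v$ of
$\Round(a_i,\tau_i)$, and let $\hat\mG=(M/M_i)\,uv^\top$.

\begin{lemma}[Estimating $\mA^\top\mA$]\label{lem:gram}
We have $\E\hat\mG=\mG$ and
$\E\norm{\hat\mG x}_2^2\le M(\norm{x}_{\mG}^2+\theta\norm{x}_2^2)$ for every $x$.
If $\theta=O(F^2)$, the sparse factors of $T$ independent copies can be listed in
time $O\big(\nnz+T(S+FW/\sqrt\theta)/M\big)$.
\end{lemma}

\section{Applications}

Both applications use the following primitive. The proofs for this section are in
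Appendix~\ref{app:applications}.

\begin{definition}[Solver]
A \emph{solver} for $\mB\succ0$ is a randomized procedure that, given any $g$,
returns $z$ with
$\E\norm{z-\mB^{-1}g}_{\mB}\le\frac12\norm{\mB^{-1}g}_{\mB}$.
\end{definition}

Given an approximation $x$ to $\mB^{-1}g$, we can call the solver on $g-\mB x$
and add the result to $x$. This halves the expected error. Hence
$\lceil\log_2(1/\delta)\rceil$ calls \emph{reduce the error by a factor
$\delta$}, in expectation and in the $\mB$-norm. Our matrices can be applied in
time $O(\nnz)$, and we include such products in the cost of a call.

\begin{theorem}[Linear System Solver]\label{thm:solver}
Let $\mB=\lambda\mI\pm\mG\succeq\nu\mI$, where $\lambda\ge0$ and $\nu>0$ are
given and $\theta=\lambda+\nu$ is $O(F^2)$. Then $\mB$ has a solver with running
time
\[
O\Big(\nnz+\frac{\theta S+\sqrt\theta\,FW}{\nu^2}\Big).
\]
\end{theorem}

\subsection{Eigenvector Computation}

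Here we take $\mB=\lambda\mI-\mG$ and use the solver inside inverse iteration
(Lemma~\ref{lem:inv}). Let $\Lambda=\log^2(d/\gap)+\log(1/\epsilon)$.

\begin{theorem}[Top Eigenvector Runtime]\label{thm:eig}
Given $\lambda,\nu$ as in \eqref{eq:shift}, the top eigenvector problem can be
solved with probability at least $1-d^{-10}$ in time
$O\big((\nnz+\Ke/\gap^2)\,\Lambda\big)$.
\end{theorem}

Accelerating the solver first (Lemma~\ref{lem:acc}) gives the second bound.

\begin{theorem}[Accelerated Top Eigenvector Runtime]\label{thm:acceig}
The same guarantee can be achieved in time
\[
O\Big(\Big(\nnz+\frac{\nnz^{3/4}\Ke^{1/4}}{\sqrt{\gap}}
\log\frac{2}{\gap}\Big)\Lambda\Big).
\]
\end{theorem}

\subsection{Linear Regression}

Here we take $\mB=\mG$ and solve the normal equations $\mG x=\mA^\top b$.

\begin{theorem}[Regression Runtime]\label{thm:reg}
Given $\nu\le\mu$ with $\nu=\Omega(\mu)$, the regression problem can be solved
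with probability at least $9/10$ in time $O\big((\nnz+\Kr)\log(1/\epsilon)\big)$.
\end{theorem}

\begin{theorem}[Accelerated Regression Runtime]\label{thm:accreg}
The same guarantee can be achieved in time
\[
O\big((\nnz+\nnz^{2/3}\Kr^{1/3}\log\kappa)\log(1/\epsilon)\big).
\]
\end{theorem}

\begin{thebibliography}{99}\small

\bibitem{QSGD} D.~Alistarh, D.~Grubic, J.~Li, R.~Tomioka, and M.~Vojnovic.
QSGD: Communication-efficient SGD via gradient quantization and encoding.
In \emph{NeurIPS}, 2017.

\bibitem{AHK} S.~Arora, E.~Hazan, and S.~Kale.
A fast random sampling algorithm for sparsifying matrices.
In \emph{APPROX-RANDOM}, 2006.

\bibitem{Attouch} H.~Attouch, Z.~Chbani, J.~Fadili, and H.~Riahi.
First-order optimization algorithms via inertial systems with Hessian driven
damping. arXiv:1907.10536, 2019.

\bibitem{BKKS} V.~Braverman, R.~Krauthgamer, A.~Krishnan, and S.~Sapir.
Near-optimal entrywise sampling of numerically sparse matrices.
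In \emph{COLT}, 2021. arXiv:2011.01777.

\bibitem{CJST} Y.~Carmon, Y.~Jin, A.~Sidford, and K.~Tian.
Coordinate methods for matrix games. In \emph{FOCS}, 2020. arXiv:2009.08447.

\bibitem{Frostig} R.~Frostig, R.~Ge, S.~Kakade, and A.~Sidford.
Un-regularizing: approximate proximal point and faster stochastic algorithms for
empirical risk minimization. In \emph{ICML}, 2015.

\bibitem{Garber} D.~Garber, E.~Hazan, C.~Jin, S.~Kakade, C.~Musco,
P.~Netrapalli, and A.~Sidford.
Faster eigenvector computation via shift-and-invert preconditioning.
In \emph{ICML}, 2016. arXiv:1605.08754.

\bibitem{GS} N.~Gupta and A.~Sidford.
Exploiting numerical sparsity for efficient learning: faster eigenvector
computation and regression. In \emph{NeurIPS}, 2018. arXiv:1811.10866.

\bibitem{JZ} R.~Johnson and T.~Zhang.
Accelerating stochastic gradient descent using predictive variance reduction.
In \emph{NeurIPS}, 2013.

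\bibitem{Lin} H.~Lin, J.~Mairal, and Z.~Harchaoui.
A universal catalyst for first-order optimization. In \emph{NeurIPS}, 2015.

\bibitem{Shi} B.~Shi, S.~Du, W.~Su, and M.~Jordan.
Acceleration via symplectic discretization of high-resolution differential
equations. arXiv:1902.03694, 2019.

\bibitem{Vose} M.~Vose.
A linear algorithm for generating random numbers with a given distribution.
\emph{IEEE Transactions on Software Engineering}, 17(9):972--975, 1991.

\bibitem{Wangni} J.~Wangni, J.~Wang, J.~Liu, and T.~Zhang.
Gradient sparsification for communication-efficient distributed optimization.
In \emph{NeurIPS}, 2018.

\bibitem{ZipML} H.~Zhang, J.~Li, K.~Kara, D.~Alistarh, J.~Liu, and C.~Zhang.
The ZipML framework for training models with end-to-end low precision: the cans,
the cannots, and a little bit of deep learning. arXiv:1611.05402, 2016.

\end{thebibliography}

\appendix

\section{Preliminaries}

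The three lemmas in this section do not involve sparsity.

\subsection{SVRG}

\begin{lemma}\label{lem:svrg}
Let $\mB\succeq\nu\mI\succ0$. Let $\hat\mB_0,\hat\mB_1,\dots$ be independent
random matrices with mean $\mB$ and
$\E\norm{\hat\mB_tx}_2^2\le V\norm{x}_{\mB}^2$ for all $x$. Put $\eta=1/(16V)$
and $T=\lceil8/(\eta\nu)\rceil$, and iterate
\[
z_0=0,\qquad z_{t+1}=z_t-\eta(\hat\mB_tz_t-g).
\]
Returning $z_t$ for a uniformly random $t\in\{0,\dots,T-1\}$ is a solver for
$\mB$.
\end{lemma}

\begin{proof}
Let $z^*=\mB^{-1}g$ and $e_t=z_t-z^*$. Given $z_t$, the vector
$\hat\mB_tz_t-g=\hat\mB_te_t+(\hat\mB_t-\mB)z^*$ has mean $\mB e_t$ and second
moment at most $2V(\norm{e_t}_{\mB}^2+\norm{z^*}_{\mB}^2)$. Expanding the square,
\[
\E\norm{e_{t+1}}_2^2\le\E\norm{e_t}_2^2-\eta\,\E\norm{e_t}_{\mB}^2
+\tfrac{\eta}{8}\norm{z^*}_{\mB}^2 .
\]
Sum over $t<T$ and use $\norm{e_0}_2^2\le\norm{z^*}_{\mB}^2/\nu$. This gives
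$\frac1T\sum_t\E\norm{e_t}_{\mB}^2\le\frac14\norm{z^*}_{\mB}^2$, and Jensen's
inequality finishes the proof.
\end{proof}

\subsection{Acceleration}

\begin{lemma}\label{lem:acc}
Let $\mB\succeq\nu\mI\succ0$ and $\gamma\ge\nu$. A solver for $\mB$ can be built
from $O(\sqrt{\gamma/\nu}\,\log(2\gamma/\nu))$ calls to a solver for
$\mC=\mB+\gamma\mI$.
\end{lemma}

\begin{proof}
Put $q=\frac12\sqrt{\nu/\gamma}\le\frac12$ and $m=\gamma/(1+2q)$. Starting from
$x=v=0$, repeat
\[
v'=\mC^{-1}(mv+g-\mB x),\qquad x'=x+v' .
\]
Let $e=x-\mB^{-1}g$, and measure the state $\omega=(e,v)$ by
\[
\norm{\omega}^2=\norm{e}_{\mB}^2+2qm\,e^\top v+m\norm{v}_2^2
\ \ge\ \tfrac12\big(\norm{e}_{\mB}^2+m\norm{v}_2^2\big).
\]
The inequality holds because $4q^2m\le\nu$. An exact step satisfies $e-e'=-v'$
and $m(v-v')=\mB e'+2qmv'$. In the inner product of this norm, therefore,
\[
\langle\omega-\omega',\omega'\rangle
=-v'^\top(\mB e'+qmv')+(\mB e'+2qmv')^\top(qe'+v')
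=q\norm{\omega'}^2 .
\]
By Cauchy--Schwarz, $\norm{\omega'}\le\norm{\omega}/(1+q)$.

Now compute $v'$ with the solver, starting from $0$ and reducing the error by a
factor $q/6$. An error $\zeta$ in $v'$ moves the new state by $(\zeta,\zeta)$,
whose norm is exactly $\norm{\zeta}_{\mC}$. Also
$\norm{v'}_{\mC}^2=v'^\top(mv-\mB e)\le\sqrt2\,\norm{v'}_{\mC}\norm{\omega}$, by
Cauchy--Schwarz and $m\le\gamma$. So each step multiplies $\E\norm{\omega}$ by at
most
\[
\frac1{1+q}+\frac{\sqrt2\,q}{6}\le1-\frac q3 .
\]
Initially $\norm{\omega}=\norm{\mB^{-1}g}_{\mB}$. After $\lceil6/q\rceil$ steps,
$\E\norm{e}_{\mB}\le\sqrt2\exp(-2)\norm{\mB^{-1}g}_{\mB}
\le\frac12\norm{\mB^{-1}g}_{\mB}$.
\end{proof}

\subsection{Shift and Invert}

\begin{lemma}\label{lem:inv}
Assume \eqref{eq:shift} and let $0<p<1/3$. The top eigenvector problem can be
solved with probability at least $1-3p$ using
$O\big(\log^2(d/(p\cdot\gap))+\log(1/\epsilon)\big)$ calls to a solver for
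$\mB=\lambda\mI-\mG$.
\end{lemma}

\begin{proof}
Let $R=\sqrt{d\lambda/\nu}$ and $\ell=\lceil\log_2(6R/p^2)\rceil$. Let
$\delta_k=2^{-\ell}$ for $k<\ell$ and $\delta_k=1/4$ for $k\ge\ell$. Draw
$y_0\sim N(0,\mI)$. To obtain $y_{k+1}\approx\mB^{-1}y_k$, start from the
multiple of $y_k$ closest to $\mB^{-1}y_k$ in the $\mB$-norm, and reduce the
error by a factor $\delta_k$. That multiple is
$y_k\norm{y_k}_2^2/\norm{y_k}_{\mB}^2$, or $0$ if $y_k=0$.

For the analysis, let $\sigma=\lambda-\lambda_1$, let $v_1$ be a unit top
eigenvector, and write $x_k=\sigma^ky_k=\alpha_kv_1+w_k$ with $w_k\perp v_1$. By
\eqref{eq:shift}, the matrix $\sigma\mB^{-1}$ fixes $v_1$ and has its other
eigenvalues in $(0,1/4]$. The closest multiple of $x_k$ is at least as close to
$\sigma\mB^{-1}x_k$ as $x_k$ itself. Hence $x_{k+1}=\sigma\mB^{-1}x_k+\zeta_k$,
where
\[
\E\big[\norm{\zeta_k}_{\mB}\mid x_k\big]
\le\delta_k\norm{x_k-\sigma\mB^{-1}x_k}_{\mB}\le\delta_k\norm{w_k}_{\mB}.
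\]
Project onto $v_1^\perp$ and onto $v_1$. These are $\mB$-orthogonal, so
\[
\E\norm{w_{k+1}}_{\mB}\le(\tfrac14+\delta_k)\,\E\norm{w_k}_{\mB},
\qquad
\sqrt\sigma\,\E|\alpha_{k+1}-\alpha_k|\le\delta_k\,\E\norm{w_k}_{\mB}.
\]
The first recurrence gives $\E\norm{w_k}_{\mB}\le2^{-k}\sqrt{d\lambda}$. The
second then gives
$\E|\alpha_k-\alpha_0|\le R\sum_j\delta_j2^{-j}\le3R\,2^{-\ell}\le p^2/2$.

Fix $k$. Since $\alpha_0\sim N(0,1)$, and by Markov's inequality, each of
\[
|\alpha_0|\ge p,\qquad|\alpha_k-\alpha_0|\le p/2,\qquad
\norm{w_k}_{\mB}\le2^{-k}\sqrt{d\lambda}/p
\]
fails with probability at most $p$. When all three hold,
\[
\lambda_1-\frac{x_k^\top\mG x_k}{\norm{x_k}_2^2}
=\frac{w_k^\top(\lambda_1\mI-\mG)w_k}{\norm{x_k}_2^2}
\le\frac{\norm{w_k}_{\mB}^2}{\alpha_k^2}\le\frac{4^{1-k}d\lambda}{p^4}.
\]
This is at most $\epsilon\lambda_1$ for a suitable
$k=O(\log(d/(p\epsilon)))$, and we output $y_k/\norm{y_k}_2$. At most
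$\ell^2+2k$ calls were made.
\end{proof}

\section{Proofs}

\subsection{Sampling Techniques Proofs}\label{app:sampling}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
The entries are independent and unbiased. A kept entry has variance $0$, and a
rounded entry has variance $\tau|a_j|-a_j^2$ with $|a_j|<\tau$. This gives the
moment bounds.

Entry $j$ is non-zero with probability $q_j=\min\{1,|a_j|/\tau\}$, so $m$ copies
have at most $m\norm{a}_1/\tau$ non-zero entries in expectation. To list them,
treat one coordinate at a time. If $0<q_j<1$, jump from one copy containing it to
the next by a geometric step $\lceil\ln U/\ln(1-q_j)\rceil$, with $U$ uniform in
$(0,1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gram}]
Given $i$, the vectors $u$ and $v$ are independent. So
$\E\hat\mG=\sum_ia_ia_i^\top=\mG$, and by Lemma~\ref{lem:round} and
$\sum_i\tau_i^2=\theta$,
\[
\E\norm{\hat\mG x}_2^2
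\le\sum_i\frac{M}{M_i}\cdot M_i\big((a_i^\top x)^2+\tau_i^2\norm{x}_2^2\big)
=M\big(\norm{x}_{\mG}^2+\theta\norm{x}_2^2\big).
\]
Draw all $T$ row indices first, in time $O(n+T)$ by the alias method
\cite{Vose}. Then apply Lemma~\ref{lem:round} to each row. Since
$\norm{a_i}_1/\tau_i\ge F/\sqrt\theta=\Omega(1)$, the cost is $O(\nnz)$ plus
$O(T)$ times
\[
\sum_i\frac{M_i}{M}\cdot\frac{\norm{a_i}_1}{\tau_i}
=\frac{FW/\sqrt\theta+S}{M}.\qedhere
\]
\end{proof}

\subsection{Application Proofs}\label{app:applications}

\begin{proof}[Proof of Theorem~\ref{thm:solver}]
Apply Lemma~\ref{lem:svrg} with $\hat\mB_t=\lambda\mI\pm\hat\mG_t$. For either
sign $\mG\preceq\mB+\lambda\mI$, so $\mG+\theta\mI\preceq(3\theta/\nu)\mB$. By
Lemma~\ref{lem:gram},
\[
\E\norm{\hat\mB_tx}_2^2
\le2\lambda^2\norm{x}_2^2+2M\norm{x}_{\mG+\theta\mI}^2\le V\norm{x}_{\mB}^2,
\qquad V=(2\theta+6M)\,\theta/\nu .
\]
As $\theta=O(F^2)=O(M)$, there are $T=O(M\theta/\nu^2)$ steps.
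Lemma~\ref{lem:gram} lists their samples within the claimed time.

To perform the steps, store $z_t=\alpha_ty_t+\beta_tg$, where
$\alpha_t=(1-\eta\lambda)^t>0$, $\beta_0=0$, $y_0=0$, and
\[
\beta_{t+1}=(1-\eta\lambda)\beta_t+\eta,\qquad
y_{t+1}=y_t\mp\eta\,\hat\mG_tz_t/\alpha_{t+1}.
\]
A step reads only the support of $v$ and writes only the support of $u$, so its
cost is proportional to that of listing its sample.
\end{proof}

\subsubsection{Top Eigenvector Computation}\label{app:eig}

Let $\mB=\lambda\mI-\mG$ and $K=S/\lambda+FW/\lambda^{3/2}=\Theta(\Ke)$. By
Lemma~\ref{lem:inv} with $p=d^{-10}/3$, it suffices to make $O(\Lambda)$ calls to
a solver for $\mB$.

\begin{proof}[Proof of Theorem~\ref{thm:eig}]
Theorem~\ref{thm:solver} applies with $\theta\le2\lambda$. Its solver costs
$O(\nnz+K\lambda^2/\nu^2)=O(\nnz+\Ke/\gap^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acceig}]
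Let $\gamma=\lambda\min\{1,\sqrt{K/\nnz}\}$. If $\gamma<\nu$, the preceding
solver already costs $O(\nnz)$. Otherwise $\mB+\gamma\mI$ has a solver of cost
$O(\nnz)$. Indeed, if $\gamma<\lambda$, then Theorem~\ref{thm:solver} with lower
bound $\gamma$ gives cost $O(\nnz+K\lambda^2/\gamma^2)=O(\nnz)$. If
$\gamma=\lambda$, then $\lambda\mI\preceq\mB+\gamma\mI\preceq2\lambda\mI$, so
$g\mapsto g/(2\lambda)$ is a solver. Now apply Lemma~\ref{lem:acc}, noting that
$\gamma/\nu=O(\min\{1,\sqrt{K/\nnz}\}/\gap)$.
\end{proof}

\subsubsection{Regression}

Reduce the error of $x_0$ in $\mG x=\mA^\top b$ by a factor $\epsilon/10$ and
apply Markov's inequality. This takes $O(\log(1/\epsilon))$ calls to a solver for
$\mG$. Since $S\le\sqrt d\,W$, we have
\begin{equation}\label{eq:absorb}
S/\gamma\le FW/\gamma^{3/2}\qquad\text{whenever }0<\gamma\le F^2/d .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
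Theorem~\ref{thm:solver} with $\lambda=0$ gives a solver of cost
$O(\nnz+S/\mu+FW/\mu^{3/2})$. This is $O(\nnz+\Kr)$ by \eqref{eq:absorb}, because
$\mu\le F^2/d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:accreg}]
Let $\gamma=(FW/\nnz)^{2/3}=\mu(\Kr/\nnz)^{2/3}$. Then $\gamma\le F^2$, since
$W\le\sqrt d\,F^2\le\nnz\cdot F^2$. If $\gamma<\nu$, the preceding solver already
costs $O(\nnz)$. Otherwise $\mG+\gamma\mI$ has a solver of cost
$O(\nnz+FW/\gamma^{3/2})=O(\nnz)$. This follows from Theorem~\ref{thm:solver}
and \eqref{eq:absorb} when $\gamma\le F^2/d$, and from Lemma~\ref{lem:ridge} for
larger $\gamma$. Now apply Lemma~\ref{lem:acc}, noting that
$\sqrt{\gamma/\nu}=O((\Kr/\nnz)^{1/3})$ and $\gamma/\nu=O(\kappa)$.
\end{proof}

\section{Large Regularization}\label{app:ridge}

This section is used only for Theorem~\ref{thm:accreg}, in the range that the
proof in \cite{GS} leaves out. We must remove the term $S/\gamma$ from the cost.
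To do so, we use the rounded iterate only to compute inner products, and we build
the output from the exact rows.

\begin{lemma}\label{lem:ridge}
For $0<\gamma\le F^2$, the matrix $\mB=\mG+\gamma\mI$ has a solver with running
time $O(\nnz+FW/\gamma^{3/2})$.
\end{lemma}

\begin{proof}
Let $a=Fa_i/\norm{a_i}_2$ with probability $\norm{a_i}_2^2/F^2$, so that
$\E aa^\top=\mG$. Let $u,v$ be independent copies of $\Round(a,\sqrt\gamma)$. By
Lemma~\ref{lem:round}, their covariance $\mC_a$ given $a$ satisfies
$\mC_a\preceq\gamma\mI$ and $\norm{\mC_a}_F\le\sqrt\gamma F$. Hence
$\mH=\E vv^\top=\mG+\E\mC_a$ satisfies
\[
\mG\preceq\mH\preceq\mB,\qquad
\E\big[\norm{u-a}_{\mH}^2\mid a\big]
=\tr(\mG\mC_a)+\tr\big((\mH-\mG)\mC_a\big)\le2\gamma F^2 .
\]
Put $\eta=1/(400F^2)$ and $T=\lceil8/(\eta\gamma)\rceil$. From $y=z=0$, iterate
with fresh samples
\[
c=v^\top z,\qquad z'=z-\eta(\gamma z+cu-g),\qquad y'=y-\eta(\gamma y+ca-g).
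\]
Return $y$ at a uniformly random time in $\{0,\dots,T-1\}$.

Let $z^*=\mB^{-1}g$, $e=y-z^*$ and $w=z-y$. Then
\[
e'=e-\eta(\gamma e+ca-\mG z^*),\qquad w'=(1-\eta\gamma)w-\eta c(u-a).
\]
Write $\Psi=\norm{e}_{\mB}^2+\norm{w}_{\mH}^2$ and $Z=\norm{z^*}_{\mB}^2$, and
condition on $y,z$. We have $\E c^2=\norm{e+w+z^*}_{\mH}^2\le3(\Psi+Z)$. The
vector $\gamma e+ca-\mG z^*$ has mean $\mB e+\mG w$ and second moment at most
$3F^2(\norm{e}_{\mB}^2+\E c^2+Z)\le12F^2(\Psi+Z)$. The vector $c(u-a)$ has mean
zero. Using $2|e^\top\mG w|\le\Psi$, we get
\begin{align*}
\E\norm{e'}_2^2&\le\norm{e}_2^2-\eta\norm{e}_{\mB}^2+\eta\norm{w}_{\mH}^2
+12\eta^2F^2(\Psi+Z),\\
\E\norm{w'}_{\mH}^2&\le(1-\eta\gamma)\norm{w}_{\mH}^2+6\eta^2\gamma F^2(\Psi+Z).
\end{align*}
So $\Phi=\norm{e}_2^2+(2/\gamma)\norm{w}_{\mH}^2$ satisfies
$\E\Phi'\le\Phi-\eta\Psi+\frac{\eta}{16}(\Psi+Z)$. Initially $\Phi\le Z/\gamma$.
Summing over the $T$ steps shows that the average of $\E\Psi$ is at most $Z/5$.
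Thus the procedure is a solver.

There are $O(F^2/\gamma)$ steps, and
$\E\norm{a}_1/\sqrt\gamma=W/(F\sqrt\gamma)\ge1$. By Lemma~\ref{lem:round}, we can
list the samples and maintain $z$ as in Theorem~\ref{thm:solver} within the
claimed time. The vector $y$ is never read during the run. It is a combination of
$g$ and the sampled rows with known coefficients, so we form it once at the end,
in time $O(T+\nnz)$.
\end{proof}

\section{Finding the Shift}\label{app:shift}

For completeness we show that the $\tilde O$ eigenvector bounds need no spectral
estimates as input. The strategy is that of \cite[Section 6]{Garber}.

\begin{lemma}
With probability at least $9/10$, a pair satisfying \eqref{eq:shift} can be found
within the running time of Theorem~\ref{thm:eig}, or of
Theorem~\ref{thm:acceig}, multiplied by $\mathrm{polylog}(d/\gap)$.
\end{lemma}

\begin{proof}
We first estimate the top eigenvalues $\xi_1\ge\xi_2$ of a matrix
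$\mX\succeq0$. Let $\mY\in\R^{d\times2}$ be standard Gaussian. For a suitable
$R=O(d/p)$, with probability $1-p$ we have $\norm{\mY}_F\le R$, and the first two
rows of $\mY$ in the eigenbasis of $\mX$ have least singular value at least
$1/R$. The $j$th singular value of $\mX^k\mY$ then lies in
$[\xi_j^k/R,\,R\xi_j^k]$. For $k=\lceil\log_{1.1}(2R)\rceil$, its $k$th root is
within a factor $1.1$ of $\xi_j$, even if $\mX^k\mY$ is perturbed by
$\xi_2^k/(2R)$ in norm.

If every matrix-vector product has relative Euclidean error at most $\delta$, the
perturbation is at most $((1+\delta)^k-1)\xi_1^kR$. So when $\xi_1\le14\xi_2$ it
suffices to take $\delta=14^{-k}/(4kR^2)$. For $\mX=(\lambda\mI-\mG)^{-1}$ with
$\lambda-\lambda_1\ge\nu$, Markov's inequality gives this accuracy in all
products, with probability $1-p$, using $O(\log(d\lambda/(p\nu)))$ solver calls
per product. We take $p=1/(100t^2)$ in the $t$th use of this procedure, so the
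total failure probability is below $1/10$.

Start with $\mX=\mG$ and exact products, obtaining an estimate $\tilde\lambda$ of
$\lambda_1$. Set $\lambda=2\tilde\lambda$ and $\nu=0.9\tilde\lambda$. Write
$\sigma=\lambda-\lambda_1$ and
$\rho=(\lambda-\lambda_2)/\sigma=1+\gap\cdot\lambda_1/\sigma$. We maintain
$\nu\le\sigma\le2\nu$ and $\rho\le14$, which hold initially. In each round, use
$\mX=(\lambda\mI-\mG)^{-1}$ to obtain $r_j$ within a factor $1.1$ of
$\lambda-\lambda_j$, for $j=1,2$.
\begin{itemize}
\item If $r_2\ge5r_1$, stop. Then $4\le\rho\le14$, which gives \eqref{eq:shift}.
\item Otherwise $\rho<6.05$. Decrease $\lambda$ by $r_1/2$ and set $\nu=0.4r_1$.
This multiplies $\sigma$ by a factor in $[0.45,0.55]$ and preserves both
invariants.
\end{itemize}
Since $\sigma\ge\gap\cdot\lambda_1/13$ throughout, there are $O(\log(2/\gap))$
rounds. In each of them $\lambda=\Theta(\lambda_1)$ and
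$\lambda-\lambda_1\ge\nu=\Omega(\gap\cdot\lambda_1)$. This is all that the
solvers of Appendix~\ref{app:eig} require.
\end{proof}

\end{document}
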